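\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
 \newtheorem{ex}{Example}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{{\mathbf R}\!\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cO}{{\mathcal O}}
\numberwithin{equation}{section}

\begin{document}

\title{The cohomology of a general stable sheaf on an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The first problem in the Brill--Noether theory of a moduli space of sheaves is to compute the cohomology of its general member. One says that \emph{weak Brill--Noether holds} if at most one cohomology group is nonzero. The problem was solved by G\"ottsche and Hirschowitz [GH] for the plane and by Coskun and Huizenga [CH] for Hirzebruch surfaces. Coskun, Nuer and Yoshioka treated K3 surfaces of Picard number one [CNY1] and abelian surfaces [CNY2]. Much less is known in positive Kodaira dimension; see the survey [CHN].

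On an elliptic surface the moduli spaces themselves are well understood when the rank $r$ and the fibre degree $d$ are coprime. After work of Friedman [F] and O'Grady [O], Bridgeland [B] and Yoshioka [Y] described them birationally by Hilbert schemes of points, the former by means of Fourier--Mukai functors. Marian and Oprea [MO, Thms.~3 and 5] used such functors to prove the generic vanishing of cohomology for certain tensor products of two sheaves of fibre degree one. To our knowledge, the cohomology of the general sheaf has not been determined for arbitrary coprime $r$ and $d$ on any surface of Kodaira dimension one.

In this note we determine it on every elliptic surface $S$ with a section and $\chi(\cO_S)>0$, over a base curve of any genus, for all coprime $r,d$ and all $c_2$ (Theorem \ref{thm:main}). The answer is obtained by running the Euclidean algorithm on $(d,r)$ and stopping at a point fixed by the dimension of the moduli space. In particular, let $d>1$ and let $\rho$ be the remainder of $r$ modulo $d$. Then weak Brill--Noether holds if
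\[
-\chi(E,E)\ \ge\ \chi(\cO_S)\,(d^2-d\rho+\rho^2),
\]
and for $\chi(E)=0$ this inequality is also necessary (Corollary \ref{cor:wbn}).

We assume that the polarization is close to the fibre class, and that $c_1$ lies in the span of the section and the fibre. The second condition is empty if the Picard number is two. If $r$ and $d$ are not coprime, we prove less: we find the least value of $h^0$ among sheaves which are semistable on the general fibre, without identifying the components on which it is attained.

In section 2 we prove a vanishing theorem for large discriminant, by degenerating the general sheaf to an extension. In section 3 we reduce to this case by filtering $\cO_S$ in the derived category.

\vspace{1pc}

{\it Notation.}
Let $\pi:S\to C$ be a relatively minimal elliptic surface over $\mathbb C$ with a section $\sigma$ and fibre class $f$, and let $g$ be the genus of $C$. We put $L:=(R^1\pi_*\cO_S)^{-1}$ and assume that $e:=\deg L=\chi(\cO_S)>0$. Then $\sigma^2=-e$, $K_S\equiv(e+2g-2)f$ and $\Pic^0(S)=\Pic^0(C)$. We omit $\pi^*$, and call $E\otimes N$ with $N\in\Pic(C)$ a \emph{twist} of $E$. We write $\RHom_\pi:={\mathbf R}\pi_*{\mathbf R}{\mathcal H}om$ and $[a]_+:=\max(a,0)$.

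A \emph{class} $\xi$ is the Chern character of an element of $K(S)$ with $c_1\in\mathbb Z\sigma+\mathbb Zf$. Its \emph{type} is $u=(r,d)$, where $r$ is the rank and $d=c_1\cdot f$. We set
\begin{equation}
2n(\xi):=e-\chi(\xi,\xi)=2rc_2-(r-1)c_1^2-(r^2-1)e .
\end{equation}
The type of a sheaf on a smooth fibre is the pair formed by its rank and degree there. We put $\langle(r,d),(r',d')\rangle:=rd'-dr'$. If $E$ has type $u$ and $G$ is a sheaf of type $u'$ on a smooth fibre, then on $S$
\begin{equation}\label{eq:fibre}
\chi(E,G)=\chi(G,E)=\langle u,u'\rangle .
\end{equation}

\section{The case of large discriminant}

\subsection{Preliminaries}

Let $\xi$ be a class of type $(r,d)$ with $r>0$ and $\gcd(r,d)=1$. We denote by $M(\xi)$ the moduli space of torsion free sheaves of class $\xi$ whose restriction to the general fibre is stable. These are the stable sheaves for a polarization close to $f$.

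\begin{thm}[{[B, Thm.~1.1]}; see also {[Y]}]\label{thm:B}
The space $M(\xi)$ is nonempty if and only if $n:=n(\xi)\ge0$. It is then a smooth irreducible projective variety, birational to $\Pic^0(S)\times\Hilb^n(S)$. In particular $\dim M(\xi)=g+2n$.
\end{thm}

We also use the following standard consequences of Atiyah's classification [A] on a smooth elliptic curve. The structure sheaf of a point counts as a stable sheaf of type $(0,1)$. Simple sheaves are stable, and a stable sheaf of a given primitive type is determined by its determinant, which is arbitrary. Two non-isomorphic stable sheaves of the same type have $\RHom=0$. If $K$ and $G$ are stable of types $u$ and $u'$ with $\langle u,u'\rangle=1$, then
\[
\RHom(K,G)=\mathbb C,\qquad \RHom(G,K)=\mathbb C[-1],
\]
and the non-split extension of $G$ by $K$ is stable. Varying $\det K$, we see that every stable sheaf of type $u+u'$ has a unique surjection onto $G$ up to scalars, and that its kernel is stable.

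\subsection{Rigid bundles}

We construct rigid bundles by successive extensions, as in [A], [O] and [FMW]. We work on the universal Weierstrass curve, because this will allow us to reorder filtrations in section 3.

Let $p:{\mathcal W}\to B=\Spec\mathbb C[g_2,g_3]$ be this curve, with its section $\sigma$ and its usual action of $\mathbb G_m$. All sheaves on ${\mathcal W}$ and $B$ are equivariant. We again write $L=(R^1p_*\cO)^{-1}$, so that $\omega_p=L$ and $\cO_\sigma(\sigma)=L^{-1}$. Since $B$ is affine and $g_2,g_3$ are invariant sections of $L^4,L^6$, the equivariant cohomology satisfies
\begin{equation}\label{eq:weights}
H^i_{\mathbb G_m}(B,L^j)=0\quad\text{if } i>0\text{ or }j<0 .
\end{equation}

Let $P$ be a vector bundle on ${\mathcal W}$, and let $Q$ be a vector bundle on ${\mathcal W}$ or a line bundle on $\sigma$. We say that $(P,Q)$ is \emph{normalized} if the following hold.
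\begin{itemize}
\item $\RHom_p(Q,P)\cong\cO_B[-1]$.
\item The nonzero cohomology sheaves of $\RHom_p(P,P)$, and those of $\RHom_p(Q,Q)$, are $\cO_B\cdot\mathrm{id}$ in degree $0$ and $L^{-1}$ in degree $1$.
\end{itemize}
Relative duality then gives $\RHom_p(P,Q)\cong L^{-1}$. The section $1\in\cO_B$ defines an extension
\begin{equation}\label{eq:R}
0\to P\to R\to Q\to0 .
\end{equation}

\begin{lem}\label{lem:moves}
If $(P,Q)$ is normalized, then so are
\[
\mathrm{(I)}\quad (R,\;Q\otimes L^{-1}),\qquad\qquad \mathrm{(II)}\quad (P\otimes L,\;R).
\]
\end{lem}

\begin{proof}
If $Q$ is supported on $\sigma$, then $P$ has rank one and $R=P(\sigma)$. So $R$ is always locally free. Apply $\RHom_p(Q,-)$ and $\RHom_p(-,P)$ to \eqref{eq:R}. In both cases the connecting map sends the identity to the extension class, so it is an isomorphism. Hence
\[
\RHom_p(Q,R)\cong L^{-1}[-1]\cong\RHom_p(R,P).
\]
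By duality $\RHom_p(P,R)\cong\cO_B$. This is generated by the inclusion, which is nonzero on every fibre. The inclusion is the image of $\mathrm{id}_R$, so the triangle $\RHom_p(Q,R)\to\RHom_p(R,R)\to\RHom_p(P,R)$ gives the condition on $R$.
\end{proof}

The \emph{initial pair} $(\cO,\cO_\sigma(\sigma))$ is normalized. From now on, a \emph{pair} is one obtained from it by finitely many moves (I) and (II).

The Weierstrass model of $S$ is pulled back from $[{\mathcal W}/\mathbb G_m]$. It has rational singularities, none of which lie on $\sigma$. So we may pull back pairs and the sequences \eqref{eq:R} to $S$, and the above formulas hold for $\RHom_\pi$. The members of a pair are stable on each smooth fibre and have $n=0$. Their types $u_P,u_Q$ satisfy $\langle u_P,u_Q\rangle=1$.

The \emph{coordinates} of a class $\xi$ of type $u$ with respect to $(P,Q)$ are
\begin{equation}
x:=\langle u_P,u\rangle,\quad y:=\langle u,u_Q\rangle,\quad X:=\chi(P,\xi),\quad Y:=-\chi(Q,\xi).
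\end{equation}
Thus $u=yu_P+xu_Q$. Twisting $\xi$ by a line bundle of degree one adds $(x,y)$ to $(X,Y)$.

\begin{lem}\label{lem:coord}
The coordinates for the initial pair are $(d,r,\chi(\xi),\chi(\xi|_\sigma))$. The two moves change $(x,y,X,Y)$ into
\begin{equation}\label{eq:moves}
\begin{split}
\mathrm{(I)}&\quad (x-y,\;y,\;X-Y,\;Y+ey),\\
\mathrm{(II)}&\quad (x,\;y-x,\;X-ex,\;Y-X).
\end{split}
\end{equation}
For every pair, the coordinates determine $\xi$, and
\begin{equation}\label{eq:disc}
xY-yX=n(\xi)-\tfrac e2\,(x^2-xy+y^2+1).
\end{equation}
\end{lem}

\begin{proof}
The first two assertions follow from the definitions. Write $c_1=d\sigma+bf$. For the initial pair, Riemann--Roch gives
\[
X=re-\tfrac d2(e+2g-2)+\ch_2,\qquad Y=b-de+r(1-g).
\]
These determine $b$ and $\ch_2$. Together with $2n=e-r^2e+2db-d^2e-2r\ch_2$, they give \eqref{eq:disc}. The substitutions \eqref{eq:moves} are invertible. Each of them increases both sides of \eqref{eq:disc} by $ex'y'$, where $x',y'$ are the new values of $x,y$.
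\end{proof}

The types of the pairs form the Stern--Brocot tree, and we recall its elementary properties. Let $u=(r,d)$ with $r,d\ge1$ coprime. Starting from the initial pair, apply (I) when $x>y$ and (II) when $x<y$. We arrive at a pair $(P_u,Q_u)$ with $x=y=1$. Its types $u^-,u^+$ are the \emph{parents} of $u=u^-+u^+$, and we denote its extension \eqref{eq:R} by $V_u$. We also put $V_{(1,0)}:=\cO_S$ and $V_{(0,1)}:=\cO_\sigma$. A member of type $u$ of any pair is a twist of $V_u$.

If $u$ has $x,y>0$ with respect to some pair, then that pair lies on the path to $(P_u,Q_u)$, and the parents of $u$ have $x,y\ge0$.

Suppose that $u\ne(1,1)$. Let $u_1$ be the parent created by the last move, and let $u_2$ be the other parent. Then $u_2$ is a parent of $u_1$. If $u_2\ne(1,0),(0,1)$, there is an integer $j\ge1$ such that
\begin{equation}\label{eq:j}
u_1=ju_2+w,\qquad w:=\begin{cases}u_2^-&\text{if }u_1=u^-,\\ u_2^+&\text{if }u_1=u^+.\end{cases}
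\end{equation}

\subsection{General sheaves and their extensions}

Let $u=(r,d)$ with $r,d\ge1$ coprime. Choose a twist $V$ of $V_u$, distinct smooth fibres $F_1,\dots,F_n$, and stable sheaves $G_i$ of type $u^+$ on $F_i$. There are exact sequences $0\to K_i\to V|_{F_i}\to G_i\to0$ with $K_i$ stable of type $u^-$. We require that $G_i\not\cong Q_u|_{F_i}$, or equivalently that $K_i\not\cong P_u|_{F_i}$, and we call
\begin{equation}
E:=\ker\Bigl(V\to\bigoplus_{i=1}^nG_i\Bigr)
\end{equation}
a \emph{standard sheaf}. It is locally free if $r\ge2$. There are exact sequences
\begin{equation}\label{eq:restr}
0\to G_i\to E|_{F_i}\to K_i\to0 .
\end{equation}
Part (1) of the next lemma is the familiar description of the general sheaf by elementary modifications (cf.\ [F], [Y]).

\begin{lem}\label{lem:standard}
\begin{enumerate}
\item If $\xi$ has type $u$ and $n(\xi)\ge0$, then the general member of $M(\xi)$ is standard.
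\item If $E$ is standard, then $\RHom_\pi(P_u,E)$, $\RHom_\pi(Q_u,E)[1]$ and $\RHom_\pi(E,P_u)[1]$ are line bundles on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:fibre}, a standard sheaf built from $n$ fibres has $n(E)=n$. By Lemma \ref{lem:coord}, two classes of type $u$ with the same $n$ differ by a twist. So there are standard sheaves of class $\xi$. They depend on $g+2n$ parameters. The $F_i$ are the smooth fibres on which $E$ is not stable, $G_i$ is recovered from \eqref{eq:restr}, and then $\det E$ determines $V$ up to finitely many choices. The claim follows from Theorem \ref{thm:B}.

(2) Away from the $F_i$, this follows from Lemma \ref{lem:moves}. On $F_i$ we have $\RHom(P_u,K_i)=0$ and $\RHom(P_u,G_i)=\mathbb C$. Likewise $\RHom(Q_u,G_i)=0$ and $\RHom(Q_u,K_i)=\mathbb C[-1]$. So the first two complexes are line bundles by \eqref{eq:restr} and base change. The third is dual to the first, up to a twist.
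\end{proof}

The proof of (1) also shows the following. Given a pair and a type $u$ as above, every $(X,Y)\in\mathbb Z^2$ for which \eqref{eq:disc} yields $n\ge0$ occurs for a standard sheaf.

\begin{lem}\label{lem:ext}
Let $u\ne(1,1)$, with parents $u_1,u_2$ as above. Let $E_1$ be a standard sheaf of type $u_1$, and let $E_2$ be a sheaf of type $u_2$. Put $\xi:=\ch(E_1)+\ch(E_2)$, $n:=n(\xi)$ and $n_i:=n(E_i)$. Assume one of the following.
\begin{enumerate}
\item[(a)] $E_2$ is a twist of $V_{u_2}$, and $n\ge n_1$.
\item[(b)] $E_2$ is standard, and $n\ge n_1+(j+2)n_2$, with $j$ as in \eqref{eq:j}.
\end{enumerate}
Then, after twisting $E_2$ by an element of $\Pic^0(C)$, some member of $M(\xi)$ is an extension of one of $E_1,E_2$ by the other.
\end{lem}

\begin{proof}
Denote the two sheaves by $E^-$ and $E^+$, according to their types $u^\mp$. By Serre duality, $\chi(E^-,E^+)=\chi(E^+,E^-)-(e+2g-2)$. Expanding $\chi(\xi,\xi)$, we get
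\begin{equation}\label{eq:deg}
-\chi(E^+,E^-)=n-n_1-n_2+1-g .
\end{equation}
It suffices to find an extension $0\to E^-\to E\to E^+\to0$ which is non-split on the general fibre, since $E$ is then stable there. Such an $E$ is torsion free. This is clear unless $E^+$ is a line bundle on $\sigma$. In that case the torsion of $E$ embeds in $E^+$ and misses the general fibre, so it is zero.

(a) Since $u_2$ is a parent of $u_1$, the complex $D:=\RHom_\pi(E^+,E^-)[1]$ is a line bundle by Lemma \ref{lem:standard}(2). By \eqref{eq:deg} it has degree $n-n_1\ge0$. After a twist of degree zero, $\Ext^1(E^+,E^-)=H^0(C,D)$ is nonzero, and any nonzero element will do.

(b) Write $E_2=\ker(V\to\bigoplus G_i)$. If $u_2=u^+$, put $V':=V$, so that $V'/E_2=\bigoplus G_i$. If $u_2=u^-$, put $V':=V(-\sum F_i)$, so that $E_2/V'=\bigoplus K_i$. By \eqref{eq:j}, we have $\langle u_1,u_2^+\rangle=j+1$ in the first case and $\langle u_1,u_2^-\rangle=-(j+1)$ in the second. By \eqref{eq:fibre}, replacing $E_2$ by $V'$ therefore lowers the left side of \eqref{eq:deg} by $(j+1)n_2$. So the line bundle $D$ formed with $E_1$ and $V'$ has degree $n-n_1-(j+2)n_2\ge0$. As in (a), we obtain an extension with $V'$ in place of $E_2$ which is non-split on the general fibre. We pull it back along $E_2\to V'$ in the first case, and push it out along $V'\to E_2$ in the second.
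\end{proof}

\subsection{Vanishing}

Let $T$ be a complex on $S$. We say that a sheaf $E$ is \emph{$T$-good} if, for general $N\in\Pic^0(C)$, the complex $\RHom(T,E\otimes N)$ is concentrated in degree $0$ or concentrated in degree $1$. We use three remarks.
\begin{itemize}
\item If $\RHom_\pi(T,E)$ is a line bundle, then $E$ is $T$-good.
\item An extension of $T$-good sheaves $E_1,E_2$ with $\chi(T,E_1)\chi(T,E_2)\ge0$ is $T$-good.
\item If one member of $M(\xi)$ is $T$-good, then so is the general member, and for it we may take $N=\cO_C$. This follows from semicontinuity and Theorem \ref{thm:B}.
\end{itemize}

\begin{prop}\label{prop:vanish}
Let $(P,Q)$ be obtained from a pair $(P_0,Q_0)$ by one move. Put $T:=P_0$ for the move {\rm(I)}, and $T:=Q_0\otimes L[-1]$ for the move {\rm(II)}. Let $\xi$ be a class whose coordinates $x,y$ with respect to $(P,Q)$ are positive and coprime. If
\[
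2n(\xi)\ge e\,(x^2+xy+y^2+1),
\]
then the general member of $M(\xi)$ is $T$-good.
\end{prop}

\begin{proof}
(1) Numerical set-up. In this proof we write a type as its coordinate vector $[x,y]$. We put
\[
q[x,y]:=x^2+xy+y^2,\qquad \nu:=\tfrac e2(q+1).
\]
To a class $\xi$ of type $u$ we attach the vector $W=[X,Z]$, where $Z:=Y-ey$. By \eqref{eq:R}, $\ch(T)=\ch(P)-\ch(Q\otimes L)$. Hence, using \eqref{eq:disc},
\begin{equation}\label{eq:Delta}
\chi(T,\xi)=X+Z,\qquad \Delta:=\det(u,W)=xZ-yX=n(\xi)-\nu(u).
\end{equation}
The hypothesis is $\Delta\ge0$.

(2) The induction. We use induction on $x+y$. By Lemma \ref{lem:moves}, $\RHom_\pi(T,P)$ and $\RHom_\pi(T,Q)$ are line bundles. So all twists of $P$ and $Q$ are $T$-good.

Let $u_1,u_2$ be the parents of $u$. We shall write $W=W_1+W_2$ with integral vectors $W_i$, and put $\Delta_i:=\det(u_i,W_i)$. If $\Delta_1\ge0$, there is a $T$-good standard sheaf $E_1$ of type $u_1$ with vector $W_1$. For $u\ne[1,1]$ this follows from the induction hypothesis and Lemma \ref{lem:standard}(1). For $u=[1,1]$ we have $(P_{u_1},Q_{u_1})=(P_0,Q_0)$, and it follows from Lemma \ref{lem:standard}(2).

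It therefore suffices to find a $T$-good sheaf $E_2$ of type $u_2$, with vector $W_2$, such that
\begin{itemize}
\item $\Delta_1\ge0$,
\item $\chi(T,E_1)\chi(T,E_2)\ge0$,
\item one of the hypotheses of Lemma \ref{lem:ext} holds.
\end{itemize}
The extension given by that lemma is then a $T$-good member of $M(\xi)$.

(3) Suppose that $u_2=[1,0]$. Then $u=[x,1]$, $u_1=[x-1,1]$ and $\nu(u)-\nu(u_1)=ex$. For $c\in\mathbb Z$, let $E_2$ be a twist of $Q$ with $\chi(T,E_2)=c$. By \eqref{eq:Delta} its vector is $W_2=[c+e,-e]$. It follows that
\[
\Delta_1=\Delta+ex-(Z-c),\qquad n-n_1=Z-c .
\]
If $XZ\ge0$, we take $c=Z$. Then $\Delta_1\ge0$, $n=n_1$, and the two Euler characteristics are $X$ and $Z$. If $XZ<0$, then $X<0<Z$, because $xZ\ge X$. We take $c=0$. Then $n>n_1$ and $\Delta_1=(x-1)Z-X+ex>0$. In both cases Lemma \ref{lem:ext}(a) applies.

If $u_2=[0,1]$, we take for $E_2$ a twist of $P$. The computation is the same after the substitution $(x,y,X,Z)\mapsto(y,x,-Z,-X)$, which preserves $\Delta$ and changes the sign of $X+Z$.

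(4) Suppose that both coordinates of $u_2$ are positive. We have $\varepsilon:=\det(u_1,u_2)=\pm1$, so $W=au_1+bu_2$ with $a,b\in\mathbb Z$, and $\Delta=\varepsilon(b-a)$.

If $ab>0$, we take $W_1=au_1$ and $W_2=bu_2$. Then $\Delta_1=0$, and the two Euler characteristics have the signs of $a$ and $b$. If $ab\le0$, we take $W_1=W$ and $W_2=0$. Then $\varepsilon a\le0\le\varepsilon b=\Delta_1$, and the second Euler characteristic is zero. In both cases
\[
0\le\Delta_1\le\Delta,\qquad\Delta_2=0 .
\]
By induction there is a $T$-good standard sheaf $E_2$ with vector $W_2$. By \eqref{eq:Delta},
\[
n-n_1-(j+2)n_2\ \ge\ \nu(u)-\nu(u_1)-(j+2)\nu(u_2).
\]
Write $v\cdot v':=q(v+v')-q(v)-q(v')$. Substituting $u=u_1+u_2$ and \eqref{eq:j}, we find that the right side equals
\[
\tfrac e2\bigl((j-1)\,q(u_2)+w\cdot u_2-j-2\bigr).
\]
The parents $w$ and $u_2-w$ of $u_2$ are nonzero and have nonnegative coordinates. So $w\cdot u_2=2q(w)+w\cdot(u_2-w)\ge3$. Also $q(u_2)\ge3$. Hence the right side is at least $e(j-1)\ge0$, and Lemma \ref{lem:ext}(b) applies.
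\end{proof}

\begin{cor}\label{cor:good}
Let $\xi$ be a class with $n(\xi)\ge0$, whose coordinates $x,y$ with respect to a pair $(P,Q)$ are positive and coprime. Assume that $x=y=1$ or $xY\ge yX$. If $T$ is a twist of $P$ or of $Q[-1]$, then the general member of $M(\xi)$ is $T$-good.
\end{cor}

\begin{proof}
The hypotheses are invariant under twisting $\xi$, so we may ignore twists of $T$. Let $T=P$. If $x=1$, then $P$ is a twist of $P_u$, and we use Lemma \ref{lem:standard}.

If $x>1$, we follow the path from $(P,Q)$ to $(P_u,Q_u)$ up to and including the first move (I). This move discards a twist of $P$. It produces the coordinates $(x-y',y')$, where $y'$ is the remainder of $y$ modulo $x$. We have
\[
(x-y')^2+(x-y')y'+y'^2=x^2-xy'+y'^2\le x^2-xy+y^2 .
\]
So Proposition \ref{prop:vanish} applies, by \eqref{eq:disc}. For $T=Q[-1]$, exchange the roles of $x$ and $y$, and of (I) and (II).
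\end{proof}

\section{The general case}

Let $\xi$ be a class of type $(r,d)$ with $r,d\ge1$, not necessarily coprime. We define an integer $h(\xi)$ by the following procedure, in which $\alpha,\beta\in\mathbb Z_{\ge0}[t,t^{-1}]$. Start with
\[
(x,y,X,Y;\alpha,\beta)=\bigl(d,\;r,\;\chi(\xi),\;c_1\cdot\sigma+r(1-g);\;1,\;0\bigr).
\]
As long as $x\ne y$ and $xY<yX$, replace these data by
\begin{equation}\label{eq:algo}
\begin{cases}
\bigl(x-y,\;y,\;X-Y,\;Y+ey;\;\;\alpha,\;t(\alpha+\beta)\bigr)&\text{if }x>y,\\[2pt]
\bigl(x,\;y-x,\;X-ex,\;Y-X;\;\;t^{-1}(\alpha+\beta),\;\beta\bigr)&\text{if }x<y.
\end{cases}
\end{equation}
By \eqref{eq:disc}, the condition $xY<yX$ is equivalent to
\begin{equation}\label{eq:test}
-\chi(\xi,\xi)<e\,(x^2-xy+y^2).
\end{equation}
For the final data, write $\alpha=\sum\alpha_it^i$ and $\beta=\sum\beta_it^i$, and set
\begin{equation}
h(\xi):=\sum_i\alpha_i\,[X-iex]_++\sum_i\beta_i\,[Y-iey]_+ .
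\end{equation}

By Lemma \ref{lem:coord}, the final $(x,y,X,Y)$ are the coordinates of $\xi$ with respect to a pair $(P,Q)$. We call the objects $P\otimes L^i$ and $Q\otimes L^i[-1]$ \emph{factors}, and give them the multiplicities $\alpha_i$ and $\beta_i$. Their Euler pairings with $\xi$ are $X-iex$ and $Y-iey$. A factor is \emph{positive} if this number is positive.

\begin{lem}\label{lem:filtration}
There is an exact triangle $T^-\to\cO_S\to T^+$ in which $T^+$ is an iterated extension of the positive factors, and $T^-$ of the other factors, all with their multiplicities. In particular $\chi(T^+,\xi)=h(\xi)$.
\end{lem}

\begin{proof}
If the procedure makes no step, the only factor of nonzero multiplicity is $\cO_S$. So we assume that it makes at least one. We work in the equivariant derived category of ${\mathcal W}$, and pull back to $S$ at the end.

(1) $\cO$ is an iterated extension of the factors. Indeed, for any pair, \eqref{eq:R} gives the triangles
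\[
Q[-1]\to P\to R,\qquad R[-1]\to Q[-1]\to P .
\]
At a move (I) we use the first to break up each twist of $P$. At a move (II) we use the second to break up each twist of $Q[-1]$. If $t$ stands for $\otimes L$, the multiplicities change as in \eqref{eq:algo}.

(2) We define the \emph{slope} of $P\otimes L^i$ to be $X/x-ie$, and that of $Q\otimes L^i[-1]$ to be $Y/y-ie$. We claim that if $\Hom(G,G'[1])\ne0$ for two factors, then $G$ has larger slope than $G'$.

Let $i,i'$ be the exponents of $L$ in $G,G'$. If $G$ comes from $Q$ and $G'$ from $P$, then $\RHom_p(G,G')$ has no cohomology in degree $1$. In the other three cases this cohomology is $L^{i'-i-1}$, so \eqref{eq:weights} forces $i'>i$. This proves the claim when $G$ and $G'$ come from the same member of the pair.

It remains to treat $G=P\otimes L^i$ and $G'=Q\otimes L^{i'}[-1]$. The left side of \eqref{eq:disc} was negative before the last step, and that step increased it by $exy$. So $xY-yX<exy$, that is, $X/x>Y/y-e$. As $i'\ge i+1$, the claim follows.

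(3) By (2), $\Hom(G,G'[1])=0$ whenever $G'$ is positive and $G$ is not. So if such a $G'$ immediately precedes such a $G$ in the filtration of (1), the corresponding extension splits and the two may be exchanged. After finitely many exchanges all the positive factors come last.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $\xi$ be a class of type $(r,d)$ with $r,d\ge1$, and put $m:=\gcd(r,d)$.
\begin{enumerate}
\item Every torsion free sheaf $E$ of class $\xi$ which is semistable on the general fibre satisfies $h^0(E)\ge h(\xi)$ and $h^2(E)=0$.
\item If $m=1$ and $M(\xi)\ne\emptyset$, then the general $E\in M(\xi)$ satisfies
\[
h^0(E)=h(\xi),\qquad h^1(E)=h(\xi)-\chi(\xi),\qquad h^2(E)=0 .
\]
\item For arbitrary $m$, if $\chi(\xi,\xi)\le m^2e$, then some sheaf as in {\rm(1)} satisfies $h^0(E)=h(\xi)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) On the general fibre, the slope of $E$ is positive and lies strictly between those of $P$ and $Q$. Hence there is no nonzero map from $E$ to a twist of $\cO_S$ or of $P$, nor from a twist of $Q$ to $E$. By Serre duality, $h^2(E)=0$, and $\Ext^i(G,E)=0$ for every factor $G$ and $i\ne0,1$. The same vanishing holds for $T^\pm$. So Lemma \ref{lem:filtration} gives an exact sequence
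\begin{equation}\label{eq:les}
0\to\Hom(T^+,E)\to H^0(E)\to\Hom(T^-,E),
\end{equation}
and $\dim\Hom(T^+,E)\ge\chi(T^+,E)=h(\xi)$.

(2) The final data satisfy the hypothesis of Corollary \ref{cor:good}. So for general $E$, and for each of the finitely many factors $G$ which occur, $\RHom(G,E)$ lies in degree $0$ if $G$ is positive and in degree $1$ otherwise. Thus $\Ext^1(T^+,E)=0$ and $\Hom(T^-,E)=0$. Now \eqref{eq:les} gives $h^0(E)=h(\xi)$.

(3) Write the final $(x,y)$ as $m(x_0,y_0)$. Let $H$ be the half-plane
\[
\{(X',Y')\mid x_0Y'-y_0X'\ge c\},
\]
where $c=0$ if $x\ne y$, and $c=-e$ if $x=y$. The point $(X,Y)/m$ lies in $H$. This follows from the stopping rule if $x\ne y$, and from \eqref{eq:disc} and our assumption if $x=y$.

The point also lies in a rectangle $[ax_0,(a+1)x_0]\times[by_0,(b+1)y_0]$ with $a,b\in\mathbb Z$. The intersection $\Pi$ of this rectangle with $H$ is the convex hull of some of its corners. So $\Pi$ is a lattice point or a lattice polygon. A lattice polygon has a unimodular triangulation, so we can write
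\[
(X,Y)=\sum_{k=1}^m(X_k,Y_k),\qquad (X_k,Y_k)\in\Pi\cap\mathbb Z^2 .
\]
By \eqref{eq:disc} and the remark after Lemma \ref{lem:standard}, $(x_0,y_0,X_k,Y_k)$ are the coordinates of a class $\xi_k$ with $n(\xi_k)\ge0$. Corollary \ref{cor:good} applies to it. Let $E_k\in M(\xi_k)$ be general, and put $E:=\bigoplus E_k$. This sheaf has class $\xi$ by Lemma \ref{lem:coord}.

The points $(X_k,Y_k)$ lie in one rectangle. Hence, for each factor $G$, the numbers $\chi(G,E_k)$ are all nonnegative or all nonpositive. So $\RHom(G,E)$ is concentrated in a single degree, and we conclude as in (2).
\end{proof}

For $d<0$ and $r\ge2$, the general $E\in M(\xi)$ is locally free, by Lemma \ref{lem:standard} applied to $E(k\sigma)$ with $k\gg0$. Its cohomology is dual to that of $E^\vee\otimes K_S$, which is a general sheaf of fibre degree $-d$. The case $d=0$ forces $r=1$. Thus Theorem \ref{thm:main} covers all the spaces $M(\xi)$ of rank at least two.

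\begin{cor}\label{cor:wbn}
Let $r,d\ge1$ be coprime, let $n(\xi)\ge0$, and let $\rho$ be the remainder of $r$ modulo $d$. Weak Brill--Noether holds for $M(\xi)$ if $d=1$ or
\begin{equation}\label{eq:bound}
-\chi(\xi,\xi)\ge e\,(d^2-d\rho+\rho^2).
\end{equation}
If $d>1$, $\chi(\xi)=0$ and \eqref{eq:bound} fails, then every member of $M(\xi)$ has $h^0=h^1>0$.
\end{cor}

\begin{proof}
Until the first step with $x>y$, the only factor of nonzero multiplicity is $\cO_S$. If there is no such step, then $h(\xi)=[\chi(\xi)]_+$. There is none if $d=1$. For $d>1$, the first such step would start from $(x,y)=(d,\rho)$, and the earlier values of $x^2-xy+y^2$ are larger than $d^2-d\rho+\rho^2$. By \eqref{eq:test}, the step is made exactly when \eqref{eq:bound} fails.

It then breaks $\cO_S$ into two objects, whose slopes are different because $xY\ne yX$. If $\chi(\xi)=0$, one of them has positive Euler pairing with $\xi$. This pairing is a sum of pairings of final factors, so $h(\xi)>0$.
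\end{proof}

\begin{cor}\label{cor:split}
Let $C=\mathbb P^1$, let $r,d\ge1$ be coprime, and let $E\in M(\xi)$ be general. Denote by $B(s,a)$ the bundle on $\mathbb P^1$ of rank $s$ and Euler characteristic $a$ whose summands differ in degree by at most one. Then, in terms of the final data,
\[
\pi_*E\cong\bigoplus_iB(x,X-iex)^{\oplus\alpha_i}\ \oplus\ \bigoplus_iB(y,Y-iey)^{\oplus\beta_i}.
\]
\end{cor}

\begin{proof}
Twisting by $\cO(k)$ does not change the steps of the procedure, and it adds $k(x,y)$ to the final $(X,Y)$. By Theorem \ref{thm:main}, the generic splitting type of $\pi_*E$ has the same $h^0$ as the right side after every twist.
\end{proof}

\begin{ex}
Let $(r,d)=(2,5)$ and $\chi(\xi)=0$. By \eqref{eq:disc}, $n=n(\xi)$ is divisible by $5$, and initially $Y=n/5-2e$. The possible steps are
\[
(5,2)\to(3,2)\to(1,2)\to(1,1).
\]
They are made when $n<10e$, $n<4e$ and $n<2e$ respectively. We find that the general $E\in M(\xi)$ has
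\[
h^0(E)=h^1(E)=\max\Bigl\{0,\ 2e-\frac n5,\ 3e-\frac{4n}5\Bigr\}.
\]
\end{ex}

\begin{ex}
Let $n=0$. Then the procedure runs until $x=y=1$, and Corollary \ref{cor:split} describes the direct image of the rigid bundle $V_u$. For $u=(1,d)$ we recover the classical formula $\pi_*\cO_S(d\sigma)\cong\cO\oplus L^{-2}\oplus\dots\oplus L^{-d}$. For $u=(2,5)$ we get a twist of $\cO\oplus L^{-1}\oplus\dots\oplus L^{-4}$. The recursion for $(\alpha,\beta)$ is of the same kind as the one which defines the $q$-deformed rational numbers of [MGO] and [BBL].
\end{ex}

\end{document}
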